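# Laplacian shrinkage and fast mixing of low-temperature spin glasses near the de Almeida–Thouless line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Glauber dynamics for the Sherrington–Kirkpatrick (SK) model and for mixed $p$-spin models at inverse temperature $\beta$ and external field $h$. The SK model is expected to relax quickly above the de Almeida–Thouless (AT) line, which at low temperature is $h^2=2\beta^2\log\beta+O(\beta^2)$. Known polynomial-time samplers need a field that is larger by at least a constant factor. We prove that the spectral gap is at least $1/2$ whenever $h^2\ge 2\beta^2\log(K\beta)$, where $K$ depends only on the largest order of interaction. The dynamics then mixes in $O(n^2)$ steps from every initial state. For the SK model, the gap cannot stay bounded away from zero below the AT line, so the critical field for a constant gap is determined up to a factor $1+O(1/\log\beta)$. The proof has a parallel in sparse Laplacian shrinkage in regression. An indefinite quadratic form becomes positive once a graph Laplacian is added, and eigenvalue bounds are needed only on sparse blocks.

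## 1. Introduction

Sampling from mean-field spin glasses has been studied extensively at high temperature. For the SK model, Eldan, Koehler and Zeitouni (2022) proved rapid mixing of the Glauber dynamics for $\beta<1/4$, building on Bauerschmidt and Bodineau (2019). The range was extended to about $0.295$ by Anari, Koehler and Vuong (2024), and to $1/2$ by Wang (2026). In zero field, El Alaoui, Montanari and Sellke (2022) and Celentano (2024) obtained a sampler in Wasserstein distance for $\beta<1$. Mixed $p$-spin models at small $\beta$ were treated by Adhikari et al. (2024) and Anari et al. (2024).

None of these results applies at low temperature. Some restriction is necessary there, since the dynamics is exponentially slow for large $\beta$ when $h=0$ [Sellke (2025)]. A strong field, however, restores replica symmetry. The boundary predicted by de Almeida and Thouless (1978) satisfies $h_{\rm AT}(\beta)\sim\beta\sqrt{2\log\beta}$ as $\beta\to\infty$. It is natural to ask whether the dynamics, or any efficient sampler, succeeds down to this field.

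Two recent papers address this question. Bandeira, El Alaoui and Rödder (2026) proved that for every $\beta$ the Glauber dynamics mixes in polynomial time once $h$ is large enough. Their field exceeds $h_{\rm AT}$ by a power of $\beta$. Kumar et al. (2026) designed a different sampler, based on slices of fixed magnetization and on annealing, which works above a constant multiple of $h_{\rm AT}$. Both papers use the fact that small submatrices of the interaction matrix have small norm. To our knowledge, no sampler was known to reach $(1+o(1))h_{\rm AT}$.

Our approach resembles that of Huang et al. (2011). They combined a concave penalty with a Laplacian quadratic and observed that the Gram matrix $\Sigma$ need not offset the concavity alone. It is enough that $\Sigma+\lambda_2L$ does so, and only on sparse diagonal blocks, as in the sparse Riesz condition of Zhang and Huang (2008). The spectral gap of the Glauber dynamics is governed by a form with the same two parts. One part is a curvature matrix, which may be indefinite. The other is a Laplacian quadratic on the hypercube. We show that the Laplacian removes from consideration every configuration at which the energy has a macroscopic drift. At the remaining configurations, the curvature is controlled by a sparse Riesz condition.

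The paper makes three contributions.

- First, we give a deterministic criterion for a constant spectral gap. It applies to general Hamiltonians on the hypercube, and it requires small curvature only at nearly stationary configurations.

- Second, we verify the criterion for every finite mixed $p$-spin model when $h^2\ge2\beta^2\log(K\beta)$. For the SK model this reaches $(1+O(1/\log\beta))h_{\rm AT}$. The guarantee is for the ordinary Glauber dynamics, in total variation, from the worst initial state.

- Third, we show that this condition is sharp for the SK model up to the value of $K$. In terms of the AT parameter $\alpha$, a constant gap holds when $\alpha$ is below an absolute constant and fails when $\alpha>1$.

Section 2 introduces the dynamics and the quadratic form, and Section 3 describes the models. The main results are in Section 4. Section 5 explains the effect of the Laplacian, and Section 6 discusses what remains open. All proofs are in the Appendix.

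## 2. The Glauber dynamics and its Laplacian

Let $H$ be a real function on $\{-1,1\}^n$. Let $\mu\propto e^{H}$, and write $\langle\cdot\rangle$ for expectation under $\mu$. For a function $g$, let $\partial_ig$ be half the difference between its values at $\sigma_i=1$ and $\sigma_i=-1$. Define
$$
f_i=\partial_iH,\qquad J_{ij}=\partial_i\partial_jH,\qquad d_i=\operatorname{sech}f_i,\qquad D=\operatorname{diag}(d_1,\dots,d_n).
$$
These are functions of $\sigma$. The local field $f_i$ does not depend on $\sigma_i$, the coupling $J_{ij}$ does not depend on $(\sigma_i,\sigma_j)$, and $J_{ii}=0$. Given the other spins, $\sigma_i$ has mean $\tanh f_i$ and variance $d_i^2$. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm.

A step of the Glauber dynamics resamples a uniformly chosen spin from its conditional law. The transition matrix is $I-L/n$, where
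$$
Lg=\sum_{i=1}^n(\sigma_i-\tanh f_i)\,\partial_ig .
$$
Each summand is an orthogonal projection in $L^2(\mu)$, so the transition matrix is positive semidefinite. The operator $L$ is a weighted graph Laplacian, with quadratic form
$$
\mathcal E(g)=\langle gLg\rangle=\sum_i\langle d_i^2(\partial_ig)^2\rangle
=\sum_{\sigma\sim\sigma'}\frac{\mu(\sigma)\mu(\sigma')}{\mu(\sigma)+\mu(\sigma')}\{g(\sigma)-g(\sigma')\}^2 .\tag{2.1}
$$
The last sum is over the edges of the hypercube. Let $\operatorname{gap}(L)$ be the smallest nonzero eigenvalue of $L$. It is at least $\gamma$ if $\langle(Lg)^2\rangle\ge\gamma\,\mathcal E(g)$ for all $g$.

For a given $g$, put $U_i=d_i\partial_ig$ and $U=(U_1,\dots,U_n)'$. Then $\mathcal E(g)=\langle\|U\|^2\rangle$.

**Proposition 1.** *There are absolute constants $\delta_0,C_0>0$ such that, for all $H$ and $g$,*
$$
\langle(Lg)^2\rangle\ \ge\ \langle U'\Sigma U\rangle+\frac12\sum_i\mathcal E(U_i),\tag{2.2}
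$$
*where*
$$
\Sigma=I-DJD-C_0\operatorname{diag}(\ell_1,\dots,\ell_n),\qquad
\ell_i=\sum_jJ_{ij}^2\bigl(d_j^2+1\{|J_{ij}|>\delta_0\}\bigr).
$$

This is a discrete Bochner inequality of the kind developed by Boudou et al. (2006). Recent uses of the method include Göbel et al. (2026), Chen and Liu (2026) and, for the SK model, Wang (2026). For our purposes, its important feature is that the last term of (2.2) is retained. The right side is then a block diagonal form plus a Laplacian quadratic.

## 3. The spin glass Hamiltonian

Fix an integer $p_*\ge2$ and numbers $c_2,\dots,c_{p_*}$ with $\sum_ppc_p^2=1$. For $\beta>0$ and $h\ge0$, the mixed $p$-spin Hamiltonian is
$$
H(\sigma)=\beta\sum_{2\le|S|\le p_*}\kappa_{|S|}\,\xi_S\,\sigma^S+h\sum_i\sigma_i,
\qquad \kappa_p^2=\frac{c_p^2\,p!}{n^{p-1}} .\tag{3.1}
$$
Here $S$ ranges over subsets of $\{1,\dots,n\}$, $\sigma^S=\prod_{i\in S}\sigma_i$, and the $\xi_S$ are independent $N(0,1)$ variables. The symbols $\mathrm P$ and $E$ refer to this disorder and to auxiliary Gaussian variables. Throughout, $z$ is standard normal, and all parameters are fixed as $n\to\infty$. Our conditions are expressed through
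$$
\rho=\beta\exp\{-h^2/(2\beta^2)\}.\tag{3.2}
$$

The SK model is the case $p_*=2$, in which the couplings are $N(0,\beta^2/n)$. For $h>0$, the equation $q=E\tanh^2(h+\beta\sqrt q\,z)$ has a unique solution in $[0,1]$ [Talagrand (2011), Proposition 1.3.8]. The AT parameter is
$$
\alpha=\beta^2E\operatorname{sech}^4(h+\beta\sqrt q\,z),
$$
and the AT line is the curve $\alpha=1$. For large $\beta$ we put $h_{\rm AT}(\beta)=\sup\{h:\alpha>1\}$.

## 4. Spectral gap properties

### 4.1. General Hamiltonians

The quantity $-LH(\sigma)$ is the rate at which the dynamics increases $H$ from the state $\sigma$, when each spin is updated at rate one. For $0<a\le1$, define the set of *nearly stationary* configurations by
$$
\mathcal N_a=\{\sigma: LH(\sigma)\ge-an\}.
$$
For $B\subseteq\{1,\dots,n\}$, let $D_B$ be the matrix $D$ with the diagonal entries in $B$ replaced by $1$. Fix an absolute constant $\delta\in(0,\delta_0]$ with $\delta+C_0\delta^2\le1/4$.

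**Condition (A).** For some $M\ge1$ and every $\sigma$, $\|f(\sigma)\|\le M\sqrt n$ and $\|J(\sigma)\|\le M$.

**Condition (B).** For every $\sigma\in\mathcal N_a$ and every $B$ with $|B|\le2$, $\|D_BJD_B\|\le\delta$.

**Theorem 1.** *There is an absolute constant $C$ with the following property. If Conditions (A) and (B) hold and $n\ge CM^6/a^4$, then $\operatorname{gap}(L)\ge1/2$. From every initial state, the Glauber dynamics is within total variation distance $\varepsilon$ of $\mu$ after $2n\{3Mn+\log(1/\varepsilon)\}$ steps.*

Theorem 1 is nonasymptotic. Condition (A) only fixes the scale, and $M$ may be large. Condition (B) is a weighted sparse Riesz condition. The weight $d_i$ is exponentially small unless the field $f_i$ is near zero, so the condition essentially concerns the block of $J$ indexed by the undecided spins. It is not imposed outside $\mathcal N_a$.

### 4.2. The low-temperature case

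For the Hamiltonian (3.1), $\|J\|$ is of order $\beta$. Thus Condition (B) is automatic only at high temperature. The next theorem shows that it holds at every temperature when $\rho$ is small.

**Theorem 2.** *There is a constant $K$, depending only on $p_*$, such that the following holds for the model (3.1). Suppose that $\rho\le1/K$, or equivalently that*
$$
h^2\ge2\beta^2\log(K\beta).\tag{4.1}
$$
*Then there is $c>0$ such that, for all large $n$,*
$$
\mathrm P\{\operatorname{gap}(L)\ge1/2\}\ge1-e^{-cn}.
$$
*With the same probability, the Glauber dynamics reaches total variation distance $\varepsilon$ from every initial state in $O\{n^2+n\log(1/\varepsilon)\}$ steps.*

The constant $c$ and the constant in the step count may depend on the parameters. The bound on the gap does not. In particular, the covariance matrix of $\mu$ has operator norm at most $2$ throughout the region (4.1), however low the temperature.

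### 4.3. Comparison with the AT line

**Theorem 3.** *Consider the SK model with $h>0$.*

(i) *There is an absolute constant $c_0>0$ such that the conclusions of Theorem 2 hold whenever $\alpha\le c_0$.*

(ii) *If $\alpha>1$, then $n\operatorname{gap}(L)$ does not tend to infinity in probability. This applies whenever $h^2<2\beta^2\log(\beta/50)$.*

Part (ii) is a form of the familiar principle that replica symmetry breaking obstructs concentration. We derive it from the theorem of Toninelli (2002).

Let $h_*(\beta)$ be the infimum of those $h_0$ such that, for every $h>h_0$, $\operatorname{gap}(L)\ge1/2$ with probability tending to one. Theorems 2 and 3 give, for $\beta>50$,
$$
2\beta^2\log(\beta/50)\ \le\ h_{\rm AT}^2\ \le\ h_*^2\ \le\ 2\beta^2\log(K\beta).\tag{4.2}
$$
Hence $h_*/h_{\rm AT}=1+O(1/\log\beta)$. The bounds (4.2) remain true if $1/2$ is replaced by any smaller positive constant.

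## 5. Laplacian shrinkage

We now describe how the two terms in (2.2) share the work. The first result says that a function with a moderate Laplacian quadratic is shrunk to nearly zero outside $\mathcal N_a$.

**Proposition 2.** *Under Condition (A), every function $u$ satisfies*
$$
\langle u^2\,1\{\sigma\notin\mathcal N_a\}\rangle\le\frac{4096M^4}{a^4n}\bigl\{\langle u^2\rangle+\mathcal E(u)\bigr\}.
$$

Because of the factor $1/n$, the Laplacian absorbs any bounded negative curvature outside $\mathcal N_a$. The Witten Laplacian is treated in a similar way away from critical points [Witten (1982)]. Related ideas appear in the Lyapunov method of Bakry et al. (2008) and in the locally stationary distributions of Liu et al. (2024).

The second result says that $\mathcal N_a$ is small and that its elements have few undecided spins.

**Proposition 3.** *Let $\theta,\beta_0>0$. There is $K=K(\theta,\beta_0,p_*)$ such that, if $\beta\ge\beta_0$, $\rho\le1/K$ and $a=\theta/\beta^2$, then for all large $n$,*
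$$
E\sum_\sigma\exp\Bigl\{LH(\sigma)+\sum_id_i(\sigma)\Bigr\}\le e^{2an}.\tag{5.1}
$$

This is a positive-temperature version of the annealed count of metastable states of Bray and Moore (1980). Huang and Sellke (2023) used a related count of approximate critical points to study Langevin dynamics for spherical models. The exponent in (5.1) is a small multiple of $n/\beta^2$. That is small enough for a union bound on $\|D_BJD_B\|$ over $\mathcal N_a$, with no logarithmic loss.

**Example 5.1.** The following calculation is only an illustration and is not used in the proofs. In the SK model at $\sigma=(1,\dots,1)$, the fields are nearly independent $N(h,\beta^2)$ variables. Keep $\rho$ fixed and let $\beta$ be large. The fraction of negative fields is of order $\rho/(\beta\sqrt{\log\beta})$, whereas the fraction in $[-1,1]$ is of order $\rho/\beta^2$. A typical block of $J$ on $xn$ spins has norm about $2\beta\sqrt x$. For a set of the first size, this norm diverges with $\beta$. For a set of the second size, it is of order $\sqrt\rho$. Near the AT line, therefore, the spins that oppose the field are too numerous for a sparse eigenvalue bound, while the undecided spins are not.

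## 6. Discussion

We have shown that the Glauber dynamics for the SK model has a constant spectral gap down to a field asymptotic to the AT field, and that this is the correct asymptotic boundary. The positive result holds for every finite mixture. Its proof needs no estimate of the magnetization and no control of the measure under arbitrary pinnings.

Several questions remain open. We do not treat the range $c_0<\alpha\le1$, so the exact boundary at a fixed temperature is not determined. Our mixing bound is $O(n^2)$, while $O(n\log n)$ is the natural guess. Theorem 3(ii) excludes a gap of order larger than $1/n$, but it does not exclude polynomial mixing below the AT line. Finally, the converse is proved only for the SK model.

## Appendix

We prove Theorems 1–3 and then Propositions 1–3. The proofs of the propositions do not use the theorems.

**Proof of Theorem 1.** Let $\sigma\in\mathcal N_a$. Condition (B) with $B=\varnothing$, $\{i\}$ and $\{i,j\}$ gives
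$$
\|DJD\|\le\delta,\qquad \sum_jJ_{ij}^2d_j^2\le\delta^2,\qquad |J_{ij}|\le\delta\le\delta_0 .
$$
Hence $\Sigma\succeq\frac34I$ on $\mathcal N_a$. At every configuration, Condition (A) gives $\ell_i\le2M^2$, so $\Sigma\succeq(1-M-2C_0M^2)I$. By Proposition 1,
$$
\langle(Lg)^2\rangle\ge\frac34\mathcal E(g)+\frac12\sum_i\mathcal E(U_i)-(M+2C_0M^2)\sum_i\langle U_i^2\,1\{\sigma\notin\mathcal N_a\}\rangle .
$$
Apply Proposition 2 to each $U_i$. If $C$ is large enough, the subtracted term is at most $\frac14\{\mathcal E(g)+\sum_i\mathcal E(U_i)\}$. Thus $\langle(Lg)^2\rangle\ge\mathcal E(g)/2$, and $\operatorname{gap}(L)\ge1/2$.

The gradient of the multilinear extension of $H$ is everywhere a convex combination of the vectors $f(\sigma)$. Therefore $\max H-\min H\le2Mn$ and $\min\mu\ge e^{-3Mn}$. After $t$ steps, the total variation distance is at most $(\min\mu)^{-1/2}(1-1/(2n))^t$. This gives the mixing bound. $\square$

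**Proof of Theorem 2.** For fixed $\sigma$, define
$$
F_i=\sum_{S\ni i}\kappa_{|S|}\xi_S\sigma^S,\qquad
G_{ij}=\sum_{S\ni i,j}\kappa_{|S|}\xi_S\sigma^S\quad(i\ne j),\qquad G_{ii}=0 .
$$
Then $\sigma_if_i=h\sigma_i+\beta F_i$ and $J_{ij}=\beta\sigma_i\sigma_jG_{ij}$. The law of $(F,G)$ does not depend on $\sigma$. Counting subsets gives
$$
\operatorname{Cov}(F)=s_n^2I+\frac{b_n}{n}\mathbf 1\mathbf 1',\qquad
s_n^2=\sum_p\kappa_p^2\binom{n-2}{p-1},\qquad
b_n=n\sum_p\kappa_p^2\binom{n-2}{p-2}.\tag{A.1}
$$
Here $s_n\le1$, $s_n\to1$ and $b_n\le p_*-1$.

Identify symmetric matrices with zero diagonal with vectors in $\mathbb R^{\binom n2}$. Let $G^1$ be the orthogonal projection of $G$ on the arrays of the form $(y_i+y_j)_{i\ne j}$, and put $G^0=G-G^1$. For each $k$, the covariance of $G_{ij}$ and $F_k$ depends only on whether $k\in\{i,j\}$. As an array in $(i,j)$, it therefore has the form $y_i+y_j$. It follows that $G^0$ is independent of $F$.

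For a symmetric matrix $A$, Cauchy–Schwarz within each set $S$ gives
$$
\operatorname{Var}(\operatorname{tr}AG)=4\sum_S\kappa_{|S|}^2\Bigl(\sum_{\{i,j\}\subseteq S}A_{ij}\Bigr)^2
\le4\binom{p_*}2\frac{b_n}n\sum_{i<j}A_{ij}^2\le\frac{p_*^3}{n}\|A\|_F^2 .
$$
The same bound holds for $G^0$, since it is an orthogonal projection of $G$.

Let $Q$ be a deterministic diagonal matrix with entries in $[0,1]$. On the unit ball, the process $x\mapsto x'QGQx$ has variance at most $p_*^3/n$. Its increments have variance at most $4p_*^3\|Q(x-x_1)\|^2/n$. The Sudakov–Fernique inequality and Gaussian concentration yield
$$
\mathrm P\Bigl\{\|QGQ\|>p_*^{3/2}\bigl(2\|Q\|_F/\sqrt n+s\bigr)\Bigr\}\le2e^{-ns^2/2},\qquad s>0,\tag{A.2}
$$
and likewise for $G^0$.

Put $\Lambda=4p_*^{3/2}$. Taking $Q=I$ and $s=2$ gives $\mathrm P\{\|G\|>\Lambda\}\le2e^{-2n}$. By (A.1), $\operatorname{Cov}(F)\preceq p_*I$, so $\mathrm P\{\|F\|>\Lambda\sqrt n\}\le e^{-2n}$. A union bound shows that, with probability at least $1-3e^{-n}$,
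$$
\|G(\sigma)\|\le\Lambda,\qquad \|F(\sigma)\|\le\Lambda\sqrt n\qquad\text{for all }\sigma.\tag{A.3}
$$
On this event, Condition (A) holds with $M=1+h+\Lambda\beta$.

Set $\beta_0=\delta/\Lambda$. If $\beta\le\beta_0$, then (A.3) also gives Condition (B) with $a=1$. Now suppose that $\beta>\beta_0$. Take $\theta=\{\delta/(12\Lambda)\}^2$ and $a=\theta/\beta^2\le1$, and let $K$ be as in Proposition 3.

Write $\Psi=LH+\sum_id_i$. By (5.1) and Markov's inequality, $\max_\sigma\Psi\le3an$ with probability at least $1-e^{-an}$. On that event, for large $n$,
$$
\|D_B\|_F^2\le\sum_id_i+2\le4an+2\le5an,\qquad \sigma\in\mathcal N_a,\ |B|\le2.\tag{A.4}
$$

For fixed $\sigma$, both $\Psi$ and $D_B$ are functions of $F$, and hence are independent of $G^0$. Also $1\{\sigma\in\mathcal N_a\}\le e^{\Psi+an}$. Apply (A.2) to $G^0$, conditionally on $F$, with $s=\sqrt{8a}$. The expected number of pairs $(\sigma,B)$ with $\sigma\in\mathcal N_a$, $|B|\le2$ and
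$$
\|D_BG^0D_B\|>p_*^{3/2}\bigl(2\|D_B\|_F/\sqrt n+\sqrt{8a}\bigr)
$$
is at most
$$
n^2\cdot2e^{-4an}\cdot e^{an}\,E\sum_\sigma e^{\Psi}\le2n^2e^{-an}.
$$
When no such pair exists, (A.4) gives $\|D_BG^0D_B\|\le2\Lambda\sqrt a$ on $\mathcal N_a$.

It remains to bound $G^1=y\mathbf 1'+\mathbf 1y'-2\operatorname{diag}(y)$. The rows of $G^0$ sum to zero, so $G\mathbf 1=\{(n-2)I+\mathbf 1\mathbf 1'\}y$. By (A.3), $\|y\|\le2\Lambda/\sqrt n$ for $n\ge4$. Hence, for $\sigma\in\mathcal N_a$ and large $n$,
$$
\|D_BG^1D_B\|\le2\|y\|\,\|D_B\|_F+2\|y\|\le10\Lambda\sqrt a .
$$
Combining the two parts,
$$
\|D_BJD_B\|=\beta\|D_BGD_B\|\le12\Lambda\beta\sqrt a=\delta .
$$
Thus Conditions (A) and (B) hold outside an event of exponentially small probability, and Theorem 1 applies. $\square$

**Proof of Theorem 3.** Write $\eta=h/\beta$. We first show that
$$
\beta\ge2,\ \alpha\le1\quad\Longrightarrow\quad \rho\le\max\{50\alpha,\ \beta e^{-\beta/2}\}.\tag{A.5}
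$$
If $\eta^2>\beta$, this follows from (3.2). Suppose that $\eta^2\le\beta$. By Cauchy–Schwarz,
$$
1-q=E\operatorname{sech}^2(h+\beta\sqrt q\,z)\le\sqrt\alpha/\beta\le1/\beta,
$$
so $1/q\le1+2/\beta$. For $x\in[0,1]$ we then have $(h-x)^2/(2\beta^2q)\le\eta^2/2+5/4$. Bounding the density of $h+\beta\sqrt q\,z$ from below on $[0,1]$ gives
$$
\alpha\ge\operatorname{sech}^4(1)\,e^{-5/4}(2\pi)^{-1/2}\rho\ge\rho/50 .
$$
This proves (A.5). In particular, $\rho>50$ implies $\alpha>1$, which is the last assertion of (ii).

For (i), choose $\beta_2\ge2$ so that $\beta e^{-\beta/2}\le1/K$ for all $\beta\ge\beta_2$. For such $\beta$, (A.5) shows that $\alpha\le\min\{1,1/(50K)\}$ implies $\rho\le1/K$. If $\beta<\beta_2$ and $\rho>1/K$, then $\beta>1/K$ and $h\le\beta_2\sqrt{2\log(K\beta_2)}$. In that case $\alpha$ is bounded below by a positive absolute constant. Part (i) now follows from Theorem 2.

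For (ii), let $Z_n=\sum_\sigma e^{H(\sigma)}$ and
$$
\operatorname{RS}(r)=E\log2\cosh(h+\beta\sqrt r\,z)+\beta^2(1-r)^2/4 .
$$
On $[0,1]$, this function is minimized at $r=q$. Toninelli (2002) proved that
$$
\alpha>1\quad\Longrightarrow\quad\lim_n n^{-1}E\log Z_n<\operatorname{RS}(q).\tag{A.6}
$$
Suppose that $n\operatorname{gap}(L)\to\infty$ in probability. We contradict (A.6) using the cavity scheme of Aizenman, Sims and Starr (2003).

Let $R_{kl}=\sigma^k\cdot\sigma^l/n$ be the overlap of independent replicas. The Poincaré inequality for $\mu\otimes\mu$ gives
$$
\langle(R_{12}-R_{34})^2\rangle\le4/\{n\operatorname{gap}(L)\}.
$$
Let $\langle\cdot\rangle_0$ be the Gibbs average for $n$ spins with field $h$ and couplings $\beta\xi_{ij}/\sqrt{n+1}$. With new independent standard normal variables, put
$$
X(\sigma)=\frac{\beta}{\sqrt{n+1}}\sum_i\xi_i'\sigma_i,\qquad
Y(\sigma)=\frac{\beta}{\sqrt{n(n+1)}}\sum_{i<j}\xi_{ij}'\sigma_i\sigma_j .
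$$
Tilting $\langle\cdot\rangle_0$ by $e^Y$ produces the $n$-spin model, and
$$
E\log Z_{n+1}-E\log Z_n=E\log\langle2\cosh(h+X)\rangle_0-E\log\langle e^Y\rangle_0 .\tag{A.7}
$$
By Cauchy–Schwarz,
$$
\langle|R_{12}-R_{34}|\rangle_0^2\le\langle(R_{12}-R_{34})^2\rangle\,\bigl(\langle e^Y\rangle_0\langle e^{-Y}\rangle_0\bigr)^4 .
$$
Both $\langle e^{\pm Y}\rangle_0$ have bounded expectation, and the overlaps are bounded. Hence $E\langle|R_{12}-q_n|\rangle_0\to0$, where $q_n=\langle R_{12}\rangle_0\in[0,1]$.

Let $W$ be either $X$ or $Y$. Its covariance is $\psi(R_{12})+O(1/n)$, with $\psi(r)=\beta^2r$ or $\psi(r)=\beta^2r^2/2$, respectively. Condition on $(\xi_{ij})$ and put $\widetilde W=W-\langle W\rangle_0$. This is a centered Gaussian process with bounded covariance. At independent replicas, its variance is $\psi(1)-\psi(q_n)+o(1)$ and its covariance is $o(1)$, in probability. Computing the first two moments gives
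$$
\langle e^{\pm\widetilde W}\rangle_0-\exp[\{\psi(1)-\psi(q_n)\}/2]\to0\quad\text{in }L^2 .
$$
Both terms are at least $1$, so the difference of their logarithms also tends to zero in $L^2$.

Conditionally on $(\xi_{ij})$, $\langle X\rangle_0$ is $N(0,\beta^2q_nn/(n+1))$ and $\langle Y\rangle_0$ has mean zero. Therefore (A.7) equals
$$
E\Bigl[\log2\cosh(h+\beta\sqrt{q_n}\,z)+\frac{\beta^2}{2}(1-q_n)-\frac{\beta^2}{4}(1-q_n^2)\Bigr]+o(1)
=E\operatorname{RS}(q_n)+o(1).
$$
This is at least $\operatorname{RS}(q)-o(1)$. Averaging over $n$ contradicts (A.6). $\square$

**Proof of Proposition 1.** Expand $(Lg)^2$ as a double sum. The diagonal terms contribute $\langle\|U\|^2\rangle$. Fix $i\ne j$, condition on the other spins, and write $\langle\cdot\rangle_{ij}$ for the conditional average. In this proof, $J$ denotes the number $J_{ij}$. Put
$$
T=\bigl\langle(\sigma_i-\tanh f_i)(\sigma_j-\tanh f_j)\,\partial_ig\,\partial_jg\bigr\rangle_{ij},
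\qquad w_{ij}=d_j^2+1\{|J|>\delta_0\}.
$$
It suffices to prove that
$$
T+\bigl\langle Jd_id_jU_iU_j-\tfrac12d_j^2(\partial_jU_i)^2\bigr\rangle_{ij}
\ge-\frac{C_0}2J^2\bigl\langle w_{ij}U_i^2+w_{ji}U_j^2\bigr\rangle_{ij}.\tag{A.8}
$$
Indeed, $\partial_iU_i=0$, so averaging (A.8) and summing over ordered pairs gives (2.2).

Suppose first that $|J|\le\delta_0\le1$. Write $s=\sigma_i$ and $t=\sigma_j$. Up to additive constants,
$$
H=xs+yt+Jst,\qquad g=b_1s+b_2t+b_3st .
$$
Let $Z=\sum_{s,t}e^{xs+yt+Jst}$. Write $U_i=A_0+A_1t$ and $U_j=B_0+B_1s$. Since $s-\tanh f_i=se^{-sf_i}d_i$,
$$
T=\frac1Z\sum_{s,t}st\,e^{-Jst}U_iU_j=\frac4Z\bigl(A_1B_1\cosh J-A_0B_0\sinh J\bigr).\tag{A.9}
$$

Put $r_1=\operatorname{sech}x$, $r_2=\operatorname{sech}y$ and $m=|b_1|+|b_2|+|b_3|$. The function $\log\cosh$ is $1$-Lipschitz. Thus, with absolute implied constants,
$$
d_i=r_1\{1+O(|J|)\},\qquad d_j=r_2\{1+O(|J|)\},\qquad 4/Z=r_1r_2\{1+O(|J|)\}.
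$$
Since $\partial_ig=b_1+b_3t$, it follows that
$$
A_0=r_1\{b_1+O(|J|m)\},\qquad A_1=r_1\{b_3+O(|J|m)\}.
$$
The same formulas hold for $B_0$ and $B_1$, with $r_2$ and $b_2$ in place of $r_1$ and $b_1$.

Let $\Delta=|Jb_3|m+J^2m^2$. By (A.9) and $\partial_jU_i=A_1$, at each of the four values of $(s,t)$,
$$
\begin{aligned}
T&=(r_1r_2)^2\{b_3^2-Jb_1b_2+O(\Delta)\},\\
Jd_id_jU_iU_j&=(r_1r_2)^2\{Jb_1b_2+O(\Delta)\},\\
d_j^2(\partial_jU_i)^2&=(r_1r_2)^2\{b_3^2+O(\Delta)\}.
\end{aligned}
$$
Consequently, for an absolute constant $C_1$,
$$
T+Jd_id_jU_iU_j-\tfrac12d_j^2(\partial_jU_i)^2\ge(r_1r_2)^2\bigl(\tfrac14b_3^2-C_1J^2m^2\bigr).
$$
Now $m^2\le3\{(\partial_ig)^2+(\partial_jg)^2+9b_3^2\}$. Choose $\delta_0$ so that $27C_1\delta_0^2\le1/4$. Since $(r_1r_2)^2\le e^4d_i^2d_j^2$, the right side is at least
$$
-3e^4C_1J^2(d_j^2U_i^2+d_i^2U_j^2).
$$
This proves (A.8) in the first case.

Suppose now that $|J|>\delta_0$. Cauchy–Schwarz gives $|T|\le\frac12\langle U_i^2+U_j^2\rangle_{ij}$. Also $|Jd_id_jU_iU_j|\le\frac12|J|(U_i^2+U_j^2)$. Finally, $d_j^2(\partial_jU_i)^2$ is a conditional variance of $U_i$, so its average is at most $\langle U_i^2\rangle_{ij}$. The left side of (A.8) is therefore at least
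$$
-(1+|J|/2)\langle U_i^2+U_j^2\rangle_{ij}.
$$
Since $1+|J|/2\le(\delta_0^{-2}+\delta_0^{-1})J^2$, (A.8) holds for a suitable $C_0$. $\square$

**Proof of Proposition 2.** Put $V=LH=\sum_i(\sigma_i-\tanh f_i)f_i$. Let $\chi$ equal $1$ on $(-\infty,-an]$, vanish on $[-an/2,\infty)$, and be linear in between. Set $k=\chi(V)u$. The quantity to be bounded is at most $\langle k^2\rangle$.

Let $k_\pm$ be the values of $k$ at $\sigma_i=\pm1$, and let $\pi_\pm$ be their conditional probabilities. Then $\partial_i(k^2)=(k_++k_-)\partial_ik$ and $d_i^2=4\pi_+\pi_-$. By Cauchy–Schwarz,
$$
d_i^2(k_++k_-)^2\le4(\pi_+k_+^2+\pi_-k_-^2).
$$
Using the bilinear form of (2.1), and Cauchy–Schwarz again,
$$
\frac{an}2\langle k^2\rangle\le-\langle Vk^2\rangle=-\sum_i\langle d_i^2f_i\,\partial_i(k^2)\rangle
\le2\,\mathcal E(k)^{1/2}\bigl\langle\|f\|^2k^2\bigr\rangle^{1/2}.
$$
Condition (A) then gives
$$
\langle k^2\rangle\le16M^2\mathcal E(k)/(a^2n).\tag{A.10}
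$$

The functions $x\mapsto(\pm1-\tanh x)x$ are $3$-Lipschitz. Flipping $\sigma_j$ changes $f_i$ by $\pm2J_{ij}$, so it changes $V$ by at most
$$
2|f_j|+6\sum_i|J_{ij}|\le8M\sqrt n .
$$
Hence it changes $\chi(V)$ by at most $16M/(a\sqrt n)$. Each edge weight in (2.1) is at most the measure of either endpoint. It follows that
$$
\mathcal E(k)\le2\mathcal E(u)+256M^2a^{-2}\langle u^2\rangle .
$$
Substitution into (A.10) completes the proof. $\square$

**Proof of Proposition 3.** The summand in (5.1) equals $\prod_i\omega(\sigma_if_i)$, where
$$
\omega(y)=\exp\{y(1-\tanh y)+\operatorname{sech}y\}.
$$
For $y\ge0$, the exponent is at most $\min(3e^{-y},1.4)$. For $y<0$, it is at most $1-|y|$. Hence
$$
\omega(y)\le1\{y\ge0\}+9e^{-|y|}.\tag{A.11}
$$

By (A.1), the vector $(\sigma_if_i)_i$ has the same law as $(h\sigma_i+\beta s_nz_i+\beta t)_i$. Here the $z_i$ are independent standard normal variables, and $t\sim N(0,b_n/n)$ is independent of them. Summing over $\sigma$ and using the symmetry of $z$, the left side of (5.1) equals
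$$
E_t\Bigl[E_z\bigl\{\omega(\beta t+h+\beta s_nz)+\omega(\beta t-h-\beta s_nz)\bigr\}\Bigr]^n .\tag{A.12}
$$
Since $\omega$ is bounded and $s_n\to1$, replacing $s_n$ by $1$ changes the inner expectation by $o(1)$, uniformly in $t$.

Let $\eta=h/\beta$. The function $c\mapsto Ee^{-\beta|c+z|}$ is even and decreases in $|c|$. By (A.11), the inner expectation is therefore at most $1+\Gamma(\eta,|t|)+o(1)$, where
$$
\Gamma(\eta,t)=\mathrm P\{|\eta+z|\le t\}+18\,Ee^{-\beta|\eta-t+z|}.
$$
We claim that, for a suitable $K$,
$$
\Gamma(\eta,t)\le a+\frac{t^2}{4p_*}\qquad\text{for all }t\ge0.\tag{A.13}
$$
Given this claim, (A.12) is at most $e^{n(a+o(1))}Ee^{nt^2/(4p_*)}\le\sqrt2\,e^{n(a+o(1))}$, because $b_n\le p_*$. This proves (5.1).

Since $\Gamma\le19$, (A.13) is immediate for $t\ge t_0=9\sqrt{p_*}$. For $t\le t_0\le\eta$, the function $\Gamma$ decreases in $\eta$. Choose $K_1$ so that $36p_*/K_1^2+216/K_1\le\theta$.

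Consider first large $\beta$, and put $\eta_1=\sqrt{2\log(K_1\beta)}$. Then $t_0\le\eta_1\le\beta/2$, and $\rho\le1/K_1$ implies $\eta\ge\eta_1$. Let $\varphi$ be the standard normal density. For $0\le c\le\beta/2$,
$$
Ee^{-\beta|c+z|}\le\varphi(c)\int e^{-(\beta-c)|y|}\,dy\le4\varphi(c)/\beta .
$$
Also $\varphi(\eta_1-t)\le e^{\eta_1t}/(K_1\beta)$. Thus, for $t\le t_0$,
$$
\Gamma(\eta,t)\le\Gamma(\eta_1,t)\le\Bigl(2t+\frac{72}\beta\Bigr)\frac{e^{\eta_1t}}{K_1\beta}.\tag{A.14}
$$
If $t\le1/\eta_1$, the right side is at most
$$
\frac{6t}{K_1\beta}+\frac{216}{K_1\beta^2}
\le\frac{t^2}{4p_*}+\frac1{\beta^2}\Bigl(\frac{36p_*}{K_1^2}+\frac{216}{K_1}\Bigr)\le\frac{t^2}{4p_*}+a .
$$
If $1/\eta_1\le t\le t_0$, the right side of (A.14) is at most $\beta^{-1+o(1)}$ as $\beta\to\infty$. This is eventually smaller than $1/(4p_*\eta_1^2)\le t^2/(4p_*)$. Hence (A.13) holds for all $\beta\ge\beta_1$, where $\beta_1$ depends only on $K_1$ and $p_*$.

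Finally, suppose that $\beta_0\le\beta\le\beta_1$. Then $\Gamma(\eta,t)\to0$ as $\eta\to\infty$, uniformly in $\beta$ and in $t\le t_0$. The assumption $\rho\le1/K$ gives $\eta^2\ge2\log(K\beta_0)$. Taking $K\ge K_1$ large enough, we obtain $\Gamma\le\theta/\beta_1^2\le a$. This proves (A.13) and the proposition. $\square$
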